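# A short proof of the Γ-limit for singularly perturbed Perona–Malik functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Γ-convergence and compactness theorem of Bellettini, Chambolle and Goldman, in every dimension and for every potential they allow. The recovery sequence is a smooth function of finitely many mollified indicators, and its energy is computed by Fubini's theorem and Fatou's lemma. No polyhedral approximation or gluing is needed, and the one-dimensional theorem is proved rather than quoted. For $n\ge2$ the original statement has to be amended for unbounded functions. We prove the amended statement and show by example that the amendment is necessary.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded open Lipschitz set. Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, vanish only at $0$, and satisfy, for some $a\in[0,1)$,
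$$f_\nu(p):=\frac{\phi(p/\nu)}{\phi(1/\nu)}\longrightarrow p^a\qquad\text{as }\nu\to0^+,\text{ for every }p>0.$$
For $A$ bounded and open and $u\in H^2(A)$, put
$$F_\nu(u,A)=\frac12\int_A\Big(\nu^3|\nabla^2u|^2+\frac{\phi(|\nabla u|)}{\nu\phi(1/\nu)}\Big)
=\frac1{2\nu}\int_A\Big(|\nu^2\nabla^2u|^2+f_\nu(\nu|\nabla u|)\Big),$$
and $F_\nu=+\infty$ outside $H^2(A)$. The Hessian carries the operator norm. We omit $A$ when $A=\Omega$.

Set $\gamma=\frac{2+a}{4-a}\in[\frac12,1)$. With the convention $0^0=1$, let
$$E(p,I)=\frac12\int_I\big((p')^2+|p|^a\big),\qquad
\sigma=\inf\Big\{E(p,I):\ p\in H^1_0(I),\ \int_Ip=1\Big\},$$
where the infimum also runs over all bounded open intervals $I$. This is the constant $\sigma_a$ of [3].

Let $X(A)$ be the set of $v\in BV(A)$ whose derivative has only a jump part. Write $J_v$ for the jump set, $\xi_v$ for its normal, and $[v]=v^+-v^-$. Let $T_k$ be truncation at $\pm k$. Let $\mathcal P(A)$ be the set of measurable $u:A\to\mathbb R$ with $T_ku\in X(A)$ for all $k$, that is, the $GSBV$ functions with $\nabla u=0$. Then $\mathcal P\cap BV=X$. Define
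$$\mathcal F(u,A)=\sigma\int_{J_u\cap A}|[u]|^\gamma\,d\mathcal H^{n-1}\qquad\text{for }u\in X(A).$$
Extend this by $\mathcal F(u,A)=\sup_k\mathcal F(T_ku,A)$ on $\mathcal P(A)$, and by $+\infty$ elsewhere.

**Theorem.**

**(a)** *If $A$ is any bounded open set and $u_\nu\to u$ in measure on $A$, then $\mathcal F(u,A)\le\liminf F_\nu(u_\nu,A)$.*

**(b)** *If $u\in L^q(\Omega)$, $1\le q<\infty$, there are $u_\nu\in C^\infty(\overline\Omega)$ with $u_\nu\to u$ in $L^q(\Omega)$ and $\limsup F_\nu(u_\nu)\le\mathcal F(u)$.*

*In particular, $F_\nu$ Γ-converges to $\mathcal F$ in $L^2(\Omega)$.*

**(c)** *Let $\Omega$ be connected, let $\sup F_\nu(u_\nu)<\infty$, and let $c_\nu$ be a median of $u_\nu$. Along a subsequence, $u_\nu-c_\nu$ converges a.e. to some $u\in\mathcal P(\Omega)$, and $T_k(u_\nu-c_\nu)\to T_ku$ weakly\* in $BV(\Omega)$ for every $k$.*

*If moreover $(u_\nu)$ is bounded in $L^\infty$, or if $n=1$ and $\int_\Omega u_\nu=0$, then a subsequence of $(u_\nu)$ converges weakly\* in $BV(\Omega)$ to an element of $X(\Omega)\cap L^\infty(\Omega)$.*

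For disconnected $\Omega$, apply (c) on each of the finitely many components.

**Relation to the original statement.** This is the theorem of Bellettini, Chambolle and Goldman [3], whose arXiv version we refer to, with a necessary amendment. On $BV\cap L^2$ the two limit functionals coincide. But [3] sets the limit equal to $+\infty$ on $\mathcal P\setminus X$, and asserts weak\* compactness in $BV$ without truncation. Both assertions are false for every $n\ge2$. Also, [3] states the upper bound on arbitrary open subsets of $\Omega$. It holds on Lipschitz subsets by (b), but fails in general. Section 6 gives the counterexamples.

### Previous proofs

The case $n=1$ is due to Bellettini and Fusco [4]. Gobbino and Picenni [11] revisited it for $\phi(p)=\log(1+p^2)$.

The proof in [3] takes the one-dimensional theory as known. Its main work is a polyhedral density lemma, proved by lattice discretization in locally rotated frames and matching of traces between cubes. Following Alicandro and Gelli [1], profiles are then glued along the facets, with separate estimates at the junctions.

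Later density theorems, by Braides, Conti and Garroni [5] and by Conti, Focardi and Iurlano [9], require substantial geometric constructions of their own and leave the gluing to be done. The recent work of Braides and Fonseca [6] on higher-order perturbations of the logarithmic potential also reaches $n\ge2$ by density, through [1] and [9]. It states compactness in measure and in $GSBV$, and we claim no novelty for that choice of setting.

### What is new

1. **The upper bound needs no regularization of the jump set.** We round the values of $u$ and set $u_\nu=G(\rho_\nu*1_{E_1},\dots,\rho_\nu*1_{E_N})$, where the $E_i$ are the level sets and $G$ is explicit. A short averaging lemma gives the energy.
2. **The one-dimensional lower bound is a single two-point inequality.** It yields both the sharp constant and the absence of a diffuse derivative.
3. **Compactness is one integration by parts**, in any dimension.

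Several ideas are borrowed. Upper bounds by mollification of $BV$ functions are due to Conti and De Lellis [8] and to Poliakovsky [12]. The general upper bound in [12] assumes a fixed $C^1$ integrand, which ours is not, and we do not use it. Rounding with a shifted grid of values goes back to Ambrosio; see [10, §2.1]. Cutting at a gradient threshold is customary in this subject, and the slicing step is the standard one, as in [1, 3].

## 2. Preliminaries

Apart from the Poincaré and trace inequalities, lower semicontinuity of total variation, and the compact embedding $BV\subset L^1$, we use the following textbook facts [2, Chapter 3].

* **Structure.** The set $J_v$ is σ-finite for $\mathcal H^{n-1}$, and the diffuse part of $Dv$ vanishes on all such sets. On $J_v$ we have $|Dv|=|[v]|\,\mathcal H^{n-1}$. At $y\in J_v$, the functions $z\mapsto v(y+\nu z)$ converge in $L^1_{\rm loc}$ to the function equal to $v^\pm(y)$ on $\{\pm z\cdot\xi_v(y)>0\}$.
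* **Extension.** A bounded $v\in BV(\Omega)$ has a bounded, compactly supported extension in $BV(\mathbb R^n)$ with $|Dv|(\partial\Omega)=0$.
* **Coarea.** $|Dv|(B)=\int_{\mathbb R}|D1_{\{v\ge s\}}|(B)\,ds$ for every Borel set $B$.
* **Slicing.** For a unit vector $e$ and $y\in e^\perp$, let $v_{e,y}(t)=v(y+te)$ on $A_{e,y}=\{t:y+te\in A\}$. A function $v\in L^1(A)$ lies in $X(A)$ if, for every $e$, almost all $v_{e,y}$ lie in $X(A_{e,y})$ and $\int_{e^\perp}|Dv_{e,y}|(A_{e,y})\,dy<\infty$. In that case
$$\int_{e^\perp}\mathcal F(v_{e,y},A_{e,y})\,dy=\sigma\int_{J_v\cap A}|[v]|^\gamma\,|\xi_v\cdot e|\,d\mathcal H^{n-1}.\tag{1}$$

**The profile problem.** Replacing $p(t)$ by $\lambda p(t/\lambda^{1-a/2})$ multiplies $\int p$ by $\lambda^{2-a/2}$ and $E$ by $\lambda^{1+a/2}$. Hence, for $s\neq0$,
$$\inf\Big\{E(p,I):\ p\in H^1_0(I),\ \int_Ip=s\Big\}=\sigma|s|^\gamma.\tag{2}$$
Since $E(\cdot,I)$ is continuous on $H_0^1(I)$, we may restrict to $p\in C_c^\infty(I)$.

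We also have $\sigma\ge\frac12$. Indeed, let $\int p=1$. If $\max|p|\le1$, then $\int|p|^a\ge1$. Otherwise $E\ge\int|p'||p|^{a/2}\ge\int_0^1r^{a/2}dr\ge\frac12$.

**Lemma 1.** *Let $A$ be bounded and open, and let $\limsup F_\nu(u_\nu,A)\le M<\infty$. Then $\nabla u_\nu\to0$ in measure, and for every $L>0$,*
$$\limsup_{\nu\to0}\int_A\min\{|\nabla u_\nu|,L/\nu\}\le4ML^{1-a}.$$

*Proof.* Since $2^a<2$, there are $\kappa<2$ and $t_0>0$ with $\phi(2t)\le\kappa\phi(t)$ for $t\ge t_0$. Iteration gives $\phi(t)=o(t)$ at infinity, and $\phi(t)\le2(t/s)\phi(s)$ for $t_0\le s\le t$. Together with monotonicity, this yields
$$\min\{s,t\}\le\min\{s,t_0\}+2t\,\phi(s)/\phi(t)\qquad(s\ge0,\ t>0).$$

We have $\int_A\phi(|\nabla u_\nu|)\le2\nu\phi(1/\nu)F_\nu(u_\nu,A)\to0$, so $\nabla u_\nu\to0$ in measure. Integrate the displayed inequality with $s=|\nabla u_\nu|$ and $t=L/\nu$. The first term on the right tends to $0$. The second is at most $4LF_\nu(u_\nu,A)/f_\nu(L)$, and $f_\nu(L)\to L^a$. ∎

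## 3. The upper bound

### 3.1. Rounding the values

Call $u\in BV(\mathbb R^n)$ a *step function* if it takes finitely many values, $u|_\Omega\in X(\Omega)$, and $|Du|(\partial\Omega)=0$. No regularity of its jump set is required.

**Lemma 2.** *If $u\in L^q(\Omega)$ and $\mathcal F(u)<\infty$, then $u$ is an $L^q(\Omega)$-limit of step functions $v$ with $\mathcal F(v)\le\mathcal F(u)$.*

*Proof.* By truncation we may assume that $u$ is bounded. Extend it as in Section 2. For $\delta>0$ and $t\in(0,1)$ set
$$u^t=\delta\lfloor u/\delta+t\rfloor .$$
This function takes finitely many values, and $|u^t-u|\le\delta$. For every Borel set $B$, the coarea formula gives
$$\int_0^1|Du^t|(B)\,dt\le\int_0^1\delta\sum_{j\in\mathbb Z}|D1_{\{u\ge\delta(j-t)\}}|(B)\,dt=|Du|(B).$$
Take $B=\mathbb R^n$, and then the $|Du|$-null set $B=\partial\Omega\cup(\Omega\setminus J_u)$. It follows that, for a.e. $t$, $u^t$ is a step function whose derivative in $\Omega$ is concentrated on $J_u$.

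Fix $y\in J_u$. For all but at most two values of $t$, the one-sided limits of $u^t$ at $y$ are $\delta\lfloor u^\pm(y)/\delta+t\rfloor$. The floor function is monotone and $\int_0^1\lfloor r+t\rfloor\,dt=r$, so
$$\int_0^1|[u^t](y)|\,dt=|[u](y)|.\tag{3}$$
Fubini's theorem and the concavity of $s^\gamma$ give $\int_0^1\mathcal F(u^t)\,dt\le\mathcal F(u)$. Choose $t$ such that $u^t$ is a step function with $\mathcal F(u^t)\le\mathcal F(u)$, and let $\delta\to0$. ∎

The Γ-upper limit is lower semicontinuous. It therefore suffices to prove (b) for a step function $u$, with distinct values $s_1,\dots,s_N$ and $N\ge2$. For $i<j$, let $J_{ij}$ be the set of jump points in $\Omega$ between $s_i$ and $s_j$, oriented so that $u^+=s_i$.

### 3.2. An averaging lemma

Fix $R>0$ and a smooth radial mollifier $\rho$ that is positive in $B_R$ and zero outside. Put
$$\rho_\nu=\nu^{-n}\rho(\cdot/\nu),\qquad w^i_\nu=\rho_\nu*1_{\{u=s_i\}},\qquad\Phi(t)=\int_{\{z_1<t\}}\rho(z)\,dz .$$
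The function $\Phi$ is a diffeomorphism from $(-R,R)$ onto $(0,1)$. The vector $w_\nu=(w^1_\nu,\dots,w^N_\nu)$ lies in the simplex $\Delta=\{w: w^i\ge0,\ \sum w^i=1\}$. Both $\nu\nabla w_\nu$ and $\nu^2\nabla^2w_\nu$ are uniformly bounded.

Convolution with $\rho$ turns $L^1_{\rm loc}$ convergence into $C^2_{\rm loc}$ convergence. So for $y\in J_{ij}$ and $\xi=\xi_u(y)$,
$$w^i_\nu(y+\nu z)\to\Phi(z\cdot\xi),\qquad w^j_\nu(y+\nu z)\to1-\Phi(z\cdot\xi)\tag{4}$$
in $C^2_{\rm loc}$, as functions of $z$.

**Lemma 3.** *Let $g_\nu\ge0$ be uniformly bounded Borel functions on $\mathbb R^n$, let $h_{ij}\ge0$ be Borel functions on $(-R,R)$, and let $c>0$. Assume that:*

1. *$g_\nu(x)=0$ whenever $\max_iw^i_\nu(x)>1-c$;*
2. *$\limsup_\nu g_\nu(y+\nu z)\le h_{ij}(z\cdot\xi_u(y))$ for all $y\in J_{ij}$ and $z\in B_R$.*

*Then*
$$\limsup_{\nu\to0}\frac1\nu\int_\Omega g_\nu\le\sum_{i<j}\mathcal H^{n-1}(J_{ij})\int_{-R}^Rh_{ij}(t)\,dt .$$

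*Proof.* Let $m_\nu(x)=\nu^{1-n}|Du|(B_{R\nu}(x))$. If $g_\nu(x)\ne0$, then by assumption 1,
$$|B_{R\nu}(x)\cap\{u\ne s_i\}|\ge c\,\nu^n/\max\rho\qquad\text{for every }i.$$
The mean of $u$ on this ball is at distance at least $\frac12\min_{i\neq j}|s_i-s_j|$ from all the values $s_i$ except possibly one. Poincaré's inequality therefore gives $m_\nu(x)\ge c'>0$, with $c'$ independent of $x$ and $\nu$. Hence $g_\nu/m_\nu$, defined as $0$ where $g_\nu=0$, is uniformly bounded.

Writing $g_\nu=(g_\nu/m_\nu)\,m_\nu$ and using Fubini's theorem, we get
$$\frac1\nu\int_\Omega g_\nu\,dx=\int_{\mathbb R^n}\int_{B_R}\Big(1_\Omega\,\frac{g_\nu}{m_\nu}\Big)(y+\nu z)\,dz\;d|Du|(y).\tag{5}$$
The integrand is bounded and the measure is finite, so Fatou's lemma lets us take the upper limit inside. Points $y\notin\overline\Omega$ contribute nothing, and $|Du|$-almost every other point lies in some $J_{ij}$.

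Let $y\in J_{ij}$ and $\xi=\xi_u(y)$, and put $S(t)=\mathcal H^{n-1}(B_R\cap\{z_1=t\})$. The number $m_\nu(y+\nu z)$ is the total variation of $u(y+\nu\,\cdot)$ in $B_R(z)$. By lower semicontinuity,
$$\liminf_\nu m_\nu(y+\nu z)\ge|s_i-s_j|\,S(z\cdot\xi).$$
The upper limit of the inner integral in (5) is thus at most
$$\int_{B_R}\frac{h_{ij}(z\cdot\xi)}{|s_i-s_j|\,S(z\cdot\xi)}\,dz=\frac1{|s_i-s_j|}\int_{-R}^Rh_{ij}(t)\,dt .$$
Since $|Du|=|s_i-s_j|\,\mathcal H^{n-1}$ on $J_{ij}$, the lemma follows. ∎

### 3.3. Proof of (b)

Fix $\varepsilon>0$. By (2), for each $i<j$ there are a bounded open interval $I_{ij}$ and a smooth $\psi_{ij}:\mathbb R\to\mathbb R$, going from $s_j$ at $-\infty$ to $s_i$ at $+\infty$, with
$$\psi_{ij}'\in C_c^\infty(I_{ij}),\qquad E(\psi'_{ij},I_{ij})\le(1+\varepsilon)\,\sigma|s_i-s_j|^\gamma .$$
Choose $R$ so that all the $I_{ij}$ lie in $(-R,R)$. The functions $\Psi_{ij}=\psi_{ij}\circ\Phi^{-1}$ extend smoothly to $[0,1]$. For some $c\in(0,\frac16)$, each $\Psi_{ij}$ equals $s_j$ on $[0,3c]$ and $s_i$ on $[1-3c,1]$.

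Take a smooth $\zeta$ with $\zeta=0$ on $[0,c]$ and $\zeta=1$ on $[2c,1]$. Define
$$G(w)=\sum_is_i\,\zeta(w^i)+\sum_{i<j}\zeta(w^i)\zeta(w^j)\big(\Psi_{ij}(w^i)-s_i-s_j\big),\qquad u_\nu=G(w_\nu).$$
For $w\in\Delta$ and $i<j$,
$$G(w)=\Psi_{ij}(w^i)\qquad\text{whenever }w^i+w^j>1-c.\tag{6}$$
Indeed, all terms involving a third index vanish, and there are three cases:

* If $w^i,w^j\ge2c$, both cut-offs equal $1$ and (6) is immediate.
* If $w^i<2c$, then $\zeta(w^j)=1$ and both sides equal $s_j$.
* If $w^j<2c$, then $w^i>1-3c$ and both sides equal $s_i$.

Also, for every $i$, $G(w)=s_i$ when $w^i>1-c$. The functions $u_\nu$ are therefore smooth, uniformly bounded, and converge to $u$ a.e., hence in $L^q(\Omega)$.

We apply Lemma 3 with
$$g_\nu=\tfrac12\big(|\nu^2\nabla^2u_\nu|^2+f_\nu(\nu|\nabla u_\nu|)\big),\qquad h_{ij}=\tfrac12\big((\psi_{ij}'')^2+|\psi_{ij}'|^a\big)1_{I_{ij}} .$$
The $g_\nu$ are uniformly bounded for small $\nu$, because $\nu\nabla u_\nu$ and $\nu^2\nabla^2u_\nu$ are, and the $f_\nu$ are monotone and converge pointwise. Assumption 1 holds because $u_\nu$ is locally constant on the open set $\{\max_iw_\nu^i>1-c\}$.

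For assumption 2, let $y\in J_{ij}$ and $\xi=\xi_u(y)$. By (4) and (6), for small $\nu$,
$$u_\nu(y+\nu z)=\Psi_{ij}\big(w^i_\nu(y+\nu z)\big)\quad\text{on }B_R,$$
and this converges to $\psi_{ij}(z\cdot\xi)$ in $C^2(B_R)$.

* If $z\cdot\xi\notin I_{ij}$, then $\Psi_{ij}$ is constant near $\Phi(z\cdot\xi)$. So $g_\nu(y+\nu z)=0$ for small $\nu$.
* If $z\cdot\xi\in I_{ij}$, use $|\xi\otimes\xi|=1$ and the fact that $p_\nu\to p\ge0$ implies $\limsup f_\nu(p_\nu)\le\inf_{\delta>0}(p+\delta)^a=p^a$.

Lemma 3 now gives
$$\limsup_{\nu\to0}F_\nu(u_\nu)\le\sum_{i<j}\mathcal H^{n-1}(J_{ij})\,E(\psi'_{ij},I_{ij})\le(1+\varepsilon)\mathcal F(u).$$
A diagonal argument as $\varepsilon\to0$ proves (b). ∎

## 4. The lower bound

To prove (a), we may pass to a subsequence along which $F_\nu(u_\nu,A)$ converges to its lower limit $M$, and assume $M<\infty$. By Lemma 1 we may also assume that $u_\nu\to u$ and $\nabla u_\nu\to0$ a.e.

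### 4.1. Dimension one

Along a further subsequence, the energy densities converge weakly\* to a measure $\mu$ with $\mu(A)\le M$. Call $x$ *good* if $u_\nu(x)\to u(x)$, $u_\nu'(x)\to0$ and $\mu(\{x\})=0$. Almost every point is good. We claim that
$$\sigma|u(y)-u(x)|^\gamma\le\mu([x,y])\qquad\text{for good }x<y\text{ with }[x,y]\subset A.\tag{7}$$

By symmetry assume $u(y)>u(x)$. Fix $\delta>0$, and on $[x/\nu,y/\nu]$ set
$$p_\nu(t)=\big(\nu u_\nu'(\nu t)-\delta\big)_+,\qquad O_\nu=\{p_\nu>0\}.$$
For small $\nu$, $p_\nu$ vanishes at both endpoints. A change of variables gives
$$F_\nu(u_\nu,(x,y))\ge\frac12\int_{O_\nu}\big((p_\nu')^2+f_\nu(p_\nu+\delta)\big).$$
Since $f_\nu(\delta)\to\delta^a>0$, the lengths $|O_\nu|$ stay bounded. So does $\max p_\nu\le|O_\nu|^{1/2}\|p_\nu'\|_{L^2}$. The $f_\nu$ are monotone, so they converge uniformly on compact subsets of $(0,\infty)$. Therefore
$$F_\nu(u_\nu,(x,y))\ge E(p_\nu,O_\nu)-o(1)\ge\sigma\Big(\int p_\nu\Big)^\gamma-o(1).$$
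The last step uses (2) on each component of $O_\nu$ and the subadditivity of $s^\gamma$. By Lemma 1,
$$\int p_\nu\ge u_\nu(y)-u_\nu(x)-\int_x^y\min\{|u_\nu'|,\delta/\nu\}\ge u(y)-u(x)-4M\delta^{1-a}-o(1).$$
Finally, $\limsup F_\nu(u_\nu,(x,y))\le\mu([x,y])$. Letting $\nu\to0$ and then $\delta\to0$ proves (7).

Now let $I\subset A$ be an open interval. For good $x<y$ in $I$, (7) gives
$$|u(y)-u(x)|\le\sigma^{-1/\gamma}\mu(I)^{1/\gamma-1}\,\mu([x,y]).$$
Thus $|Du|\le\sigma^{-1/\gamma}\mu(I)^{1/\gamma-1}\mu$ as measures on $I$. Shrinking $I$ through intervals with rational endpoints, we obtain
$$\frac{d|Du|}{d\mu}(x)\le\sigma^{-1/\gamma}\mu(\{x\})^{1/\gamma-1}\qquad\text{for }\mu\text{-a.e. }x.$$
Because $\gamma<1$, $Du$ is a finite, purely atomic measure, and $\sigma|[u](x)|^\gamma\le\mu(\{x\})$ at every jump. Summing over the jumps gives $\mathcal F(u,A)\le M$.

### 4.2. Any dimension

Let $v=T_ku$, let $e$ be a unit vector, and let $B\subset A$ be open. We have $|\partial_eu_\nu|\le|\nabla u_\nu|$ and $|\partial_e^2u_\nu|\le|\nabla^2u_\nu|$. So Fubini's theorem, Fatou's lemma and §4.1 give
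$$\liminf_\nu F_\nu(u_\nu,B)\ge\int_{e^\perp}\liminf_\nu F_\nu\big((u_\nu)_{e,y},B_{e,y}\big)\,dy\ge\int_{e^\perp}\mathcal F(v_{e,y},B_{e,y})\,dy .$$
The jumps of $v_{e,y}$ are at most $2k$, so its total variation is at most $\sigma^{-1}(2k)^{1-\gamma}$ times its energy $\mathcal F$. Taking $B=A$, the slicing criterion shows that $v\in X(A)$. Then (1) gives
$$\liminf_\nu F_\nu(u_\nu,B)\ge\int_B|\xi_v\cdot e|\,d\lambda,\qquad\lambda:=\sigma|[v]|^\gamma\,\mathcal H^{n-1}|_{J_v}.\tag{8}$$
Applying this with the coordinate vectors shows that $\lambda$ is finite.

Given $\varepsilon>0$, choose finitely many disjoint compact sets $K_l\subset J_v$ and unit vectors $e_l$ such that $|\xi_v\cdot e_l|\ge1-\varepsilon$ on $K_l$ and $\sum_l\lambda(K_l)\ge\lambda(A)-\varepsilon$. Apply (8) on disjoint open neighbourhoods of the $K_l$ and add. This gives $M\ge(1-\varepsilon)(\lambda(A)-\varepsilon)$. Hence $\mathcal F(T_ku,A)\le M$ for every $k$, which proves (a). ∎

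## 5. Compactness

**Lemma 4.** *If $\limsup F_\nu(u_\nu)\le M<\infty$, then for every $k>0$,*
$$\limsup_{\nu\to0}\int_\Omega|\nabla T_ku_\nu|\le C_\Omega\,M\,k^{1-\gamma}.$$

*Proof.* Fix a smooth Lipschitz map $Z:\mathbb R^n\to\mathbb R^n$ with $|Z|\le1$ and $Z(p)\cdot p\ge0$, such that $Z(p)=0$ for $|p|\le1$ and $Z(p)=p/|p|$ for $|p|\ge2$. For $L>0$ put $V_\nu=Z(\nu\nabla u_\nu/L)$. Almost everywhere,
$$|\nabla T_ku_\nu|\le\nabla T_ku_\nu\cdot V_\nu+\min\{|\nabla u_\nu|,2L/\nu\}.$$

Both $V_\nu$ and $\nabla V_\nu$ vanish outside $\Sigma_\nu=\{\nu|\nabla u_\nu|>L\}$. On $\Sigma_\nu$, as in the Modica–Mortola argument, the energy density is at least
$$\tfrac12\big(\nu^3|\nabla^2u_\nu|^2+f_\nu(L)/\nu\big)\ge\sqrt{f_\nu(L)}\;\nu|\nabla^2u_\nu| .$$
Hence $|\Sigma_\nu|\to0$ and $\limsup\|V_\nu\|_{W^{1,1}(\Omega)}\le CML^{-1-a/2}$.

Integration by parts and the trace inequality give
$$\int_\Omega\nabla T_ku_\nu\cdot V_\nu\le k\int_\Omega|\operatorname{div}V_\nu|+k\int_{\partial\Omega}|V_\nu|\le Ck\|V_\nu\|_{W^{1,1}(\Omega)}.$$
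Together with Lemma 1, this bounds the upper limit in the statement by $CM(kL^{-1-a/2}+L^{1-a})$. Choose $L=k^{2/(4-a)}$. ∎

**Proof of (c).** Let $M=\sup F_\nu(u_\nu)$, and apply Lemma 4 to $v_\nu=u_\nu-c_\nu$. By compactness in $BV$ and a diagonal argument, along a subsequence $T_kv_\nu$ converges a.e. for every $k\in\mathbb N$. So $v_\nu$ converges a.e. to a function $u$ with values in $[-\infty,\infty]$.

Since $T_kv_\nu$ has median $0$, Poincaré's inequality gives
$$\limsup_\nu|\{|v_\nu|\ge k\}|\le\frac Ck\limsup_\nu\int_\Omega|\nabla T_kv_\nu|\le CMk^{-\gamma}.$$
Thus $u$ is finite a.e., and $u\in\mathcal P(\Omega)$ by (a). By Lemma 4, the truncations converge weakly\* in $BV$.

If $(u_\nu)$ is bounded in $L^\infty$, then $u_\nu=T_ku_\nu$ for a fixed $k$. Lemma 4 and (a) then give the last assertion of (c).

If $n=1$, the continuous function $v_\nu$ vanishes somewhere in the interval $\Omega$. Hence $\min\{k,\|v_\nu\|_\infty\}\le\int_\Omega|(T_kv_\nu)'|$. Choosing $k$ with $C_\Omega Mk^{1-\gamma}<k$ gives $\|v_\nu\|_\infty<k$ for small $\nu$. If $\int_\Omega u_\nu=0$, then $\|u_\nu\|_\infty\le2k$, and we are in the previous case. ∎

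This completes the proof of the Theorem. It does not depend on the two remaining sections.

## 6. Why the original statement must be amended

**The domain of the limit, and compactness in $BV$.** Let $n\ge2$ and, after a translation, $0\in\Omega$. For $j_0$ large, set
$$Q_j=\big(0,2^{-j/(n-1)}\big)^{n-1}\times\big(4^{-j},2\cdot4^{-j}\big),\qquad u=\sum_{j\ge j_0}2^j\,1_{Q_j}.$$
The boxes have disjoint closures, volume $8^{-j}$, and perimeter comparable to $2^{-j}$. Therefore
$$\int_\Omega u^2=\sum_j2^{-j}<\infty,\qquad\mathcal F(u)\le C\sum_j2^{(\gamma-1)j}<\infty,\qquad|Du|(\Omega)=\infty .$$
The partial sums lie in $X(\Omega)$, have bounded energy, and converge in $L^2$ to $u\notin X(\Omega)$. So the functional equal to $\mathcal F$ on $X$ and to $+\infty$ elsewhere is not lower semicontinuous, and cannot be a Γ-limit.

Next, take a recovery sequence for $u$ from (b) and subtract the means. The resulting sequence has bounded energy and zero mean. No subsequence is bounded in $BV$, since its $L^2$-limit is not in $BV$.

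The error comes from the estimate $\int_I|v'|\le|I|\omega(\nu)+CF_\nu(v,I)$ in [3, Lemma 3.1]. For fixed $\nu$, it fails for $v(x)=\lambda x$ as $\lambda\to\infty$.

**The upper bound on irregular open sets.** Let $K\subset[-1,1]$ be closed, with empty interior and length greater than $2-\varepsilon$. Put $A=(-1,1)^2\setminus(K\times\{0\})$ and $u=1_{\{x_2>0\}}$. Then $\mathcal F(u,A)\le\sigma\varepsilon$.

A function in $H^2(A)$ is continuous up to the boundary on each half of the square. Its two traces on $\{x_2=0\}$ agree on a dense set, so it belongs to $H^1((-1,1)^2)$. If $u_\nu\in H^2(A)$ and $u_\nu\to u$, then Lemma 4 on the two halves gives
$$2\le\liminf\int_{(-1,1)^2}|\nabla T_1u_\nu|\le C\limsup F_\nu(u_\nu,A),$$
with $C$ independent of $K$. For small $\varepsilon$, the upper bound therefore fails on $A$.

## 7. A by-product: polyhedral density

The density lemma of [3] was not needed above, but it also follows from Lemma 3. The thresholding below is modelled on the rounding scheme of [7] for multiway cuts.

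**Proposition.** *Let $\theta:[0,\infty)\to[0,\infty)$ be nondecreasing and subadditive, with $\theta(0^+)=\theta(0)=0$. Define $\mathcal E$ like $\mathcal F$, with $\theta(s)$ in place of $\sigma s^\gamma$. Every $u\in L^1(\Omega)$ with $\mathcal E(u)<\infty$ is an $L^1$-limit of functions $v_m$, each constant on the cells of a finite polyhedral partition, with $\limsup\mathcal E(v_m)\le\mathcal E(u)$.*

Under the further assumption $\theta(s)/s\to\infty$ as $s\to0$, made in [3], $\mathcal E$ is lower semicontinuous [2, Example 5.23]. The energies then converge.

*Proof.* The function $\theta$ is continuous, and $\theta(r)\le(1+r/s)\theta(s)$ for $s>0$. By (3), the mean $\int_0^1\theta(|[u^t](y)|)\,dt$ is at most $2\theta(|[u](y)|)$. It tends to $\theta(|[u](y)|)$ as $\delta\to0$. So the proof of Lemma 2, with dominated convergence in place of concavity, reduces the claim to a step function $u$.

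Let $\tilde w_\nu$ be the piecewise affine interpolant of $w_\nu$ on a standard simplicial grid of mesh $\nu^2$. It takes values in $\Delta$, and
$$|\tilde w_\nu-w_\nu|+\nu|\nabla\tilde w_\nu-\nabla w_\nu|\le C\nu ,$$
where on faces we use the gradient of any adjacent simplex.

Put $c=1/(3N)$. For $\tau\in(c,2c)$ let $v_{\nu,\tau}(x)=s_i$, where $i$ is the first index with $\tilde w^i_\nu(x)>\tau$. Such an index exists because $\tau<1/N$. These functions are polyhedral, and they converge to $u$ in $L^1(\Omega)$ uniformly in $\tau$.

For $i<j$, the interface between the values $s_i$ and $s_j$ lies in $\{\tilde w^i_\nu=\tau,\ \tilde w^j_\nu\ge c\}$. By the coarea formula,
$$\frac1c\int_c^{2c}\mathcal E(v_{\nu,\tau})\,d\tau\le\frac1\nu\int_\Omega g_\nu,\qquad
g_\nu=\frac1c\sum_{i<j}\theta(|s_i-s_j|)\,\nu|\nabla\tilde w^i_\nu|\,1_{\{c\le\tilde w^i_\nu\le2c,\ \tilde w^j_\nu\ge c\}} .$$
For small $\nu$, assumption 1 of Lemma 3 holds with constant $c/2$. By (4), assumption 2 holds with
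$$h_{ij}=c^{-1}\theta(|s_i-s_j|)\,\Phi'\,1_{\{c\le\Phi\le2c\}}.$$
Since $\int h_{ij}=\theta(|s_i-s_j|)$, the upper limit of the averaged energies is at most $\mathcal E(u)$. For each $\nu$, choose $\tau$ with energy at most the average. ∎
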